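\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\p}{\partial}

\begin{document}

\title{On the relation between area and volume in the inflationary universe}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the intrinsic geometry of a hypersurface of constant inflaton field, for a Gaussian and scale invariant curvature perturbation of power $\cP$, without expanding the metric in the perturbation. The deviation from flat space is measured by the smallest value $I$ of area/volume$^{2/3}$, relative to its Euclidean value, among all regions in a geodesic ball of radius $r$. We prove that $I\to e^{-\tau}$ when $\cP\to0$ and $\cP\ln(1/\cP)\ln r\to\tau$. At fixed small $\cP$, we prove that $I$ lies between two negative powers of $r$, whose exponents are both asymptotic to $\cP\ln(1/\cP)$. This determines the range of scales on which the Euclidean relation between area and volume holds. Beyond that range the intrinsic deviation from flat space grows without bound, contrary to the conclusion drawn from linear theory.
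\end{abstract}

\section{Introduction}

Inflation produces a curvature perturbation $\zeta$ with nearly the same power $\cP$ in each logarithmic interval of wavenumber. The variance of $\zeta$ therefore diverges in the infra-red. It is an old question whether this makes the universe strongly irregular on very large scales, as in the picture of Linde \cite{linde}. Boersma \cite{boersma} argued that it does not. He showed, to linear order, that the spectrum of the curvature of the constant-inflaton hypersurfaces is integrable at $k=0$ and is unchanged by a change of length scale. He concluded that the intrinsic deviation from a Friedmann-Lemaitre-Robertson-Walker (FLRW) geometry does not grow with scale. As he noted, the argument provides no objective criterion for closeness to FLRW.

The infra-red regularity of local observables has since been studied in general at linear order \cite{frob}, and in the loop expansion \cite{urakawa,gerstenlauer}. Less is known about extended observables. Giddings and Sloth \cite{giddings} found that perturbation theory breaks down for the length of long geodesics. The closest nonperturbative work is that of Cotler, Ivo and Maldacena. They showed that $\zeta$ is Gaussian at arbitrary amplitude in a limit of very slow roll \cite{cim2}. Building on \cite{creminelli}, they also obtained the anomalous scaling of the volume element, which is a correction of order $\cP$ \cite{cim1}. For the same type of random geometry there are rigorous results on distances, in two dimensions \cite{goswami} and in higher dimensions \cite{dgz,chz}. Minimal surfaces in correlated random media have been studied in a model where the surface is a graph with a quadratic energy \cite{dep}. To our knowledge, none of these works determines how much area is needed to enclose a large volume.

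In this paper we use that question as the missing criterion, and we answer it for small $\cP$. The scale dependence turns out to be governed by
\be\label{kappa}
\kappa=\cP\ln(1/\cP).
\ee
Over $\ln r\ll1/\kappa$ e-folds of scale, every region obeys the Euclidean isoperimetric inequality with nearly its Euclidean constant. This is a nonperturbative form of the conclusion of \cite{boersma}. On larger scales the conclusion fails, and the constant falls off as $r^{-\kappa}$, to leading order in the exponent. Because of the logarithm in (\ref{kappa}), the exponent has no expansion in powers of $\cP$.

The model and the results are stated in section \ref{s2}. In section \ref{s3} we construct regions with a small boundary area. Section \ref{s4} contains a matching bound for surfaces of arbitrary shape and topology. The two are combined in section \ref{s5}, and we conclude in section \ref{s6}. Three Gaussian estimates are derived in the appendix. Lengths are given in units of the Hubble radius.

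\section{The intrinsic geometry}\label{s2}

In the limit of very slow roll, tensor modes can be neglected, and a hypersurface of constant inflaton field has the metric \cite{cim2}
\be\label{metric}
{\rm d}s^2=e^{2\zeta(x)}\delta_{ij}\,{\rm d}x^i{\rm d}x^j .
\ee
We retain the modes with comoving wavenumber $|k|\le1$, and we fix the constant mode by $\zeta(0)=0$. Thus $\zeta$ is the smooth Gaussian field with mean zero and
\be\label{spec}
\langle(\zeta(x)-\zeta(x'))^2\rangle
=2\cP\int_{|k|\le1}\frac{{\rm d}^3k}{4\pi|k|^3}\,[1-\cos k\cdot(x-x')].
\ee
There is no infra-red cutoff. Equations (\ref{metric}) and (\ref{spec}) are our only physical assumptions.

A bounded region $\Omega$ with characteristic function $f$ has volume and boundary area
\[
V(\Omega)=\int e^{3\zeta}f,\qquad A=\int e^{2\zeta}|\nabla f| .
\]
Integrals and gradients refer to the flat metric. Regions are sets of finite perimeter, for which we use the coarea formula and the Euclidean Sobolev, Poincar\'e and isoperimetric inequalities \cite{evans}. For a domain $D$ we define
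\be\label{I}
I(D)=\inf_{\Omega\subset D}\frac{A}{(36\pi)^{1/3}V(\Omega)^{2/3}} .
\ee
This number is independent of the coordinates and of the unit of length, and it equals one in flat FLRW. It cannot increase when $D$ is enlarged, and small spheres show that $I\le1$.

Let $D_r$ be the geodesic ball of radius $r$ about the origin. We will prove two statements. {\em For every $\epsilon>0$ and every sufficiently small $\cP>0$, with probability one,}
\be\label{main1}
r^{-(1+\epsilon)\kappa}\le I(D_r)\le r^{-(1-\epsilon)\kappa}
\quad\mbox{\em for all sufficiently large }r .
\ee
{\em If $\cP\to0$ and $\kappa\ln r\to\tau$, with $0\le\tau<\infty$, then}
\be\label{main2}
I(D_r)\to e^{-\tau}\quad\mbox{\em in probability.}
\ee

Let us introduce the notation
\[
\xi=2\sqrt{\cP},\qquad\Lambda=\ln(1/\xi),\qquad g=\lceil13\Lambda/\ln2\rceil,
\]
so that $\kappa=\frac12\xi^2(\Lambda+\ln2)$ and $2^{-g}\le\xi^{13}$. We fix an integer $M\ge4$ and then take $\cP$ small. Positive constants $c,C$ may change from line to line and may depend on $M$, while $C_*$ denotes an absolute constant. The symbol $o(1)$ refers to $\cP\to0$. We write $B_R$ for the closed coordinate ball of radius $R$, and $L=2^n$.

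For an integer $t$, let $\zeta_t$ be the field obtained by subtracting from $\zeta$ the stationary field of its modes with $|k|>2^{-t}$. Thus $\zeta_t=\zeta$ for $t\le0$. For a dyadic cube $Q$ of side $2^t$, let $\zeta_Q$ be the value of $\zeta_t$ at its center, and let $\ell(Q)=2^te^{\zeta_Q}$ be its physical size. Put $\delta=C_*\xi\sqrt n$, with $C_*$ large. We show in the appendix that there is an event $\cG_n$, of probability at least $1-e^{-n}$, on which
\begin{gather}
|\nabla\zeta_t|\le\delta\,2^{-t},\qquad|\zeta_s-\zeta_t|\le\delta\sqrt{t-s},\label{G1}\\
\left|\ln\frac{V(Q)}{\ell(Q)^3}\right|\le C(\delta+\delta^2),\qquad
V(B_{L/2})\ge e^{3\zeta_n(0)-C\delta}|B_{L/2}|.\label{G2}
\end{gather}
These bounds hold throughout $B_{1000L}$, for all $s\le t\le n+2$ and all dyadic cubes of side at most $4L$.

It follows from (\ref{G1}) that $|\zeta|\le C\xi n$ in $B_L$. Hence
\be\label{balls}
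B_L\subset D_r\ \mbox{ if }\ r\ge L^{1+C\xi},\qquad
D_r\subset B_L\ \mbox{ if }\ r\le L^{1-C\xi}.
\ee
Since $I$ is monotone, it suffices to prove (\ref{main1}) and (\ref{main2}) with $B_L$ and $L$ in place of $D_r$ and $r$.

We call $X$ a {\em band} of width $T$ if it is a stationary Gaussian field with spectral measure ${\rm d}^3k/4\pi|k|^3$ on $1\le|k|\le e^T$. Its variance is $T$. For $0\le s\le t$, the field $2(\zeta_s-\zeta_t)/\xi$ is a band in the unit of length $2^t$. All bands below have $T\le C\Lambda$.

Given a unit vector $\nu$, we use coordinates $x=(y,z)$, with $z$ along $\nu$ and $y\in{\bf R}^2$. We write $k=(q,k_z)$ and $u=q/k_z$. The spectral measure then takes the form
\be\label{measure}
\frac{{\rm d}|k|}{|k|}\,\frac{{\rm d}^2u}{2\pi(1+|u|^2)^{3/2}} .
\ee
Put $\theta=\xi\Lambda^{11}$. We split $X=X'+X''$, where $X'$ contains the modes with $|u|\ge\theta$, and $X''$ those close to the axis. The logarithm in (\ref{kappa}) will come from the integral of $|u|^{-2}$ over the modes of $X'$,
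\be\label{v}
v=T\int_\theta^\infty\frac{{\rm d}u}{u(1+u^2)^{3/2}}
=T\,(\Lambda-11\ln\Lambda+O(1)).
\ee

\section{Surfaces of small area}\label{s3}

In this section we bound $I$ from above. We deform a sphere on successively smaller scales, as was done for planar paths in \cite{goswami}. It is convenient to deform all level surfaces of a function at once, as in homogenization theory.

Consider first a single band and the function $z+\phi$, where $\phi$ is obtained from $X'$ by the Fourier multiplier $i\xi k_z/|q|^2$. From (\ref{measure}) we find
\[
\langle X\nabla\phi\rangle=-\xi v\,\nu,\qquad
\langle|\nabla_y\phi|^2\rangle=\xi^2v,\qquad
\langle\phi^2+(\p_z\phi)^2\rangle\le C\Lambda\xi^2/\theta^2 .
\]
The weight $e^{\xi X}$ shifts the mean of the Gaussian vector $\nabla\phi$, so that
\[
\langle e^{\xi X}|\nu+\nabla\phi|\rangle
=e^{\xi^2T/2}\,\langle|(1-\xi^2v)\nu+\nabla\phi|\rangle .
\]
We have $|\p_z\phi|\le1/\Lambda$, except with a probability smaller than any power of $\xi$. When this bound holds, the last modulus is at most
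\[
1-\xi^2v+\p_z\phi+\tfrac12(1+C/\Lambda)|\nabla_y\phi|^2 .
\]
For $T\ge1$ it follows that
\be\label{gain}
\langle e^{\xi X}|\nu+\nabla\phi|\rangle\le\exp[-(1-o(1))\kappa T].
\ee

To iterate (\ref{gain}), cut space into simplices by the planes $x^i\in2^m{\bf Z}$ and $x^i-x^j\in2^m{\bf Z}$. We call this the mesh $m$. Each mesh refines all coarser ones. We start from a continuous function $f$ which is affine on the simplices of the mesh $n-m_0$, equals one on $B_{L/2}$, and vanishes outside $B_L$. With $m_0$ depending only on $M$, we can arrange that
\[
\int|\nabla f|\le(1+1/M)\pi L^2 .
\]

A step from the mesh $m$ to the mesh $m-Mg\ge0$ uses the band
\[
\xi X=2(\zeta_{m-Mg+g}-\zeta_{m-g}),\qquad T=(M-2)g\ln2 .
\]
In the units of this band, the old simplices have size $2^g$ and the new ones have size $2^{-g}e^{-T}$. On each old simplex $S$ with $\nabla f\ne0$ we take $\nu=\nabla f/|\nabla f|$. We add to $f$ the affine interpolation, on the new mesh, of $|\nabla f|\chi\phi$. Here $\chi$ is a smooth cutoff with bounded derivatives, which vanishes on $\p S$ and equals one at distances greater than one from $\p S$. The new function is continuous, and it is unchanged where $f$ was constant.

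Let $X^+$ be equal, on each new simplex, to the maximum of $X$ on that simplex. The layer where $\chi\ne1$ occupies a fraction $O(2^{-g})$ of $S$, and the expected integrand in it is bounded. By the estimate (\ref{sup}) in the appendix, $X^+-X$ and the interpolation error in $\nabla(\chi\phi)$ are $O(\Lambda2^{-g})$ in every fixed $L^p$ norm. All these errors are $o(\xi^2)$. Averaging over this band only, we obtain from (\ref{gain})
\be\label{step}
\Big\langle\int_Se^{\xi X^+}|\nabla f_{\rm new}|\Big\rangle
\le e^{-(1-o(1))\kappa T}\int_S|\nabla f| .
\ee

The weights $e^{\xi X^+}$ of the earlier steps are constant on $S$, and the bands are independent. The factors (\ref{step}) therefore multiply over the $\lfloor(n-m_0)/Mg\rfloor$ steps. The unused modes of $\zeta-\zeta_n$ are independent of the construction, and they contribute a factor of at most $L^{\xi^2/2}$. For small $\cP$ the final function obeys
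\[
\Big\langle\int e^{2(\zeta-\zeta_n)}|\nabla f|\Big\rangle
\le(1+2/M)\,\pi L^{2-(1-3/M)\kappa}.
\]
By the coarea formula, one of the regions $\{f>s\}$ with $0<s<1$ has a boundary area of at most $\int e^{2\zeta}|\nabla f|$. This region contains $B_{L/2}$ and lies in $B_L$. Using (\ref{G1}) and (\ref{G2}), we arrive at
\be\label{upper}
\langle I(B_L)\,1_{\cG_n}\rangle\le(1+2/M)\,e^{C\delta}L^{-(1-3/M)\kappa}.
\ee

\section{The area of an arbitrary surface}\label{s4}

We now show that no surface gains more. The starting point is the duality between cuts and flows \cite{strang}: a divergence-free vector field whose length is bounded by the weight gives a lower bound on the weighted area of every surface which it crosses.

\subsection{A conserved flux}\label{s41}

For any potential $a$ with values in ${\bf R}^2$, the vector field
\be\label{J}
J=(-\p_za,\ 1+\nabla_y\cdot a)
\ee
is divergence-free. Fix a band and a direction $\nu$, and put $R=\xi^{-10}$. We will show that, with probability at least $1/2$, there is a potential for which
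\be\label{flux}
|a|\le1,\qquad|J|\le2,\qquad|J|\le e^{\xi X+U_0}\qquad\mbox{in }B_{4R},
\ee
where $U_0=\kappa T+\xi^2\Lambda^{7/4}$.

According to (\ref{sup}), with probability $1-o(1)$ each Gaussian field below is bounded in $B_{4R}$ by $C\Lambda^{1/2}$ times its root mean square. For a quadratic field the factor is $C\Lambda$.

Let $\cD=\nabla_y\Delta_y^{-1}$, and define
\[
F=\p_z\cD X',\qquad W=|F|^2-v .
\]
Then $\langle|F|^2\rangle=v\le C\Lambda^2$, so that $|F|\le C\Lambda^{3/2}$ and $\langle W^2\rangle\le2v^2$. The potential $\xi\cD X'$ would give (\ref{flux}) for $X'$ if $|F|^2$ were equal to its mean. We must therefore cancel $W$ as well.

Split $W=W'+W''$, where $W''$ contains the modes with $|q|\le\theta\Lambda^{-6}(1+|k_z|)$. By Wick's theorem, the spectral measure of $W$ is at most twice the convolution with itself of the total spectral measure of $F$. Two modes $k_1,k_2$ of $F$ satisfy $1\le|k_i|\le2|q_i|/\theta$. If their sum belongs to $W''$, then
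\[
|q_1+q_2|\le6\Lambda^{-6}\max(|q_1|,|q_2|),
\]
so the angle between $q_1$ and $-q_2$ is $O(\Lambda^{-6})$. The spectrum is symmetric about the axis. Hence $\langle W''^2\rangle\le C\Lambda^{-6}v^2$, which gives $|W''|\le C$.

With $\eta=\Lambda^{-1/2}$, we define
\be
a'=\cD\left[\xi X'-\tfrac12(1+\eta)\xi^2W'\right].
\ee
On the modes of $W'$ the multipliers of $\cD$ and $\p_z\cD$ are at most $\Lambda^6/\theta$. The second term thus contributes at most $C\xi\Lambda^{-2}$ to $a'$ and to $\p_za'$. The first term contributes at most $C\xi\Lambda/\theta=o(1)$ to $a'$. It follows that $|\p_za'|^2=\xi^2|F|^2+O(\xi^2)$, and
\be\label{a1}
\nabla_y\cdot a'+\tfrac12(1+\eta)|\p_za'|^2
\le\xi X'+\tfrac12(1+\eta)\xi^2v+C\xi^2 .
\ee

In the next subsection we construct a potential $a''$, with $|a''|+|\nabla a''|\le\xi\Lambda^C$, for which
\be\label{a2}
\nabla_y\cdot a''+\eta^{-1}|\p_za''|^2\le\xi X''+C\xi^2\Lambda^{3/2}\ln^2\Lambda .
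\ee
For $a=a'+a''$ we have $|J-\nu|\le\xi\Lambda^C$, and therefore
\[
|J|\le1+\nabla_y\cdot a+\tfrac12(1+\eta)|\p_za'|^2+\eta^{-1}|\p_za''|^2+\xi^3\Lambda^C .
\]
Inserting (\ref{a1}), (\ref{a2}) and (\ref{v}) gives $|J|\le1+\xi X+U_0$, which implies (\ref{flux}).

\subsection{Modes close to the axis}

For the modes in $X''$ we let the axis follow the local direction of the flux. Write
\[
X''(y,z)=\theta Y(\theta y,z),\qquad
a''(y,z)=\eta\theta\,\tilde a(\theta y,z),\qquad
\gamma=\frac{\xi}{\eta\theta}=\Lambda^{-21/2}.
\]
In the rescaled coordinates, (\ref{a2}) becomes
\be\label{a3}
\nabla_y\cdot\tilde a+|\p_z\tilde a|^2\le\gamma Y+C\gamma^2\Lambda\ln^2\Lambda .
\ee
Split $Y$ into $\lceil T\rceil$ independent fields $Y_j$, whose original wavenumbers lie between $e^j$ and $e^{j+1}$. In the rescaled variables, $Y_j$ has $|k_z|$ of order $e^j$ and $|u|\le1$. By (\ref{measure}), its spectral density in $u$ is at most $1/2\pi$.

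For a parameter $p\in{\bf R}^2$, let $\alpha_j(x,p)$ be obtained from $Y_j$ by the multiplier
\[
\frac{\gamma\,(u+2p)}{ik_z\,(|u+2p|^2+\gamma^2)},
\]
and put $\beta_j=\p_z\alpha_j$. Then
\be\label{tilt}
\nabla_y\cdot\alpha_j+2p\cdot\beta_j=\gamma Y_j-\rho_j,
\ee
where $\rho_j$ has the multiplier $\gamma^3/(|u+2p|^2+\gamma^2)$. Integration over $u$ gives, uniformly in $p$,
\be\label{var}
\langle\rho_j^2\rangle\le\gamma^4,\qquad\langle|\beta_j|^2\rangle\le C\gamma^2\ln\Lambda .
\ee
We apply (\ref{sup}) in the five variables $(x,p)$, for $x\in B_{4R}$ and $|p|\le1/\xi$. With probability $1-o(1)$, the fields $e^j\alpha_j$, $\beta_j$ and $\rho_j$ and their $p$-derivatives are then bounded by $\Lambda^C$, and their $x$-derivatives by $\Lambda^Ce^j$.

We now define recursively
\be
p_j(x)=\sum_{i\le j-m}b_i(x),\qquad b_j(x)=\beta_j(x,p_j(x)),
\ee
and we put $\tilde a(x)=\sum_j\alpha_j(x,p_j(x))$. The integer $m$ is a large multiple of $\ln\Lambda$. By induction on $j$,
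\[
|p_j|\le\lceil T\rceil\Lambda^C,\qquad
|\nabla p_j|\le4\Lambda^Ce^{j-m}\le e^j,\qquad|\nabla b_j|\le2\Lambda^Ce^j .
\]
Thus $\tilde a$ and $\nabla\tilde a$ are bounded by a power of $\Lambda$. The terms in (\ref{a3}) which contain $\nabla p_j$ are bounded by a fixed power of $\Lambda$ times $e^{-m}$. We choose $m$ so that their total is less than $\gamma^2$. Furthermore,
\[
\Big|\sum_jb_j\Big|^2=2\sum_jp_j\cdot b_j+\sum_{|i-j|<m}b_i\cdot b_j .
\]
Together with (\ref{tilt}), this yields
\be\label{a4}
\nabla_y\cdot\tilde a+|\p_z\tilde a|^2
\le\gamma Y-\sum_j\rho_j(x,p_j)+2m\sum_j|b_j|^2+\gamma^2 .
\ee

At a fixed point, $p_j$ depends only on the $Y_i$ with $i<j$. Given these fields, $\rho_j(x,p_j)$ and $b_j$ are Gaussian, with mean zero and the variances (\ref{var}). Taking the expectations one at a time, we find that
\[
\Big\langle\exp\Big(-\gamma^{-2}\sum_j\rho_j\Big)\Big\rangle\le2^{T+1},\qquad
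\Big\langle\exp\Big(\frac{c\sum_j|b_j|^2}{\gamma^2\ln\Lambda}\Big)\Big\rangle\le2^{T+1}.
\]
A grid of spacing $\xi e^{-T}$ has $e^{O(\Lambda)}$ points in $B_{4R}$. By Markov's inequality, with probability $1-o(1)$,
\[
-\sum_j\rho_j\le C\gamma^2\Lambda,\qquad\sum_j|b_j|^2\le C\gamma^2\Lambda\ln\Lambda
\]
at all these points. The derivative bounds extend the two inequalities to the whole ball. Inserting them in (\ref{a4}) gives (\ref{a3}), and completes the proof of (\ref{flux}).

\subsection{Smoothing over one band}\label{s43}

In a large universe (\ref{flux}) fails in many places, and a surface may seek these out. We therefore need a bound which tolerates local failures.

Let $G_R(x)=R^{-3}G_1(x/R)$, where $G_1$ is a smooth probability density supported in $B_1$. For the moment $R\ge1$ is arbitrary. Suppose that $J$ has the form (\ref{J}) in $B_R$, with $|a|\le1$ and $|J|\le2$. Let $w\ge w_0>0$ be a continuous weight, and suppose that $|J|\le w$ outside $N\ge1$ unit cubes. Then every function $f$ of bounded variation obeys
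\be\label{boost}
\int G_R\,\nu\cdot\nabla f\le\int(G_R+\varepsilon R^{-3}1_{B_R})\,w\,|\nabla f|,
\qquad\varepsilon=\frac{C}{w_0}\Big(\frac N{R^2}\Big)^{1/3}.
\ee

By the coarea formula it suffices to check this for the characteristic function of a set. Let $P$ be the Euclidean area of its boundary in $B_R$, and put $G=R^3G_R$. The field $G(J-\nu)$ differs by at most $C/R$ from $(-\p_z(Ga),\nabla_y\cdot(Ga))$, which is divergence-free and has compact support. By Gauss' theorem, each exceptional cube contributes at most $C$ to $\int GJ\cdot\nabla f$. Hence
\[
\int G\,\nu\cdot\nabla f\le\int Gw|\nabla f|+CP/R+CN .
\]
This proves (\ref{boost}) if $P\ge(NR)^{2/3}$. Otherwise we use that the set or its complement has volume at most $CP^{3/2}$ in $B_R$. A partial integration then gives
\[
\Big|\int G\,\nabla f\Big|\le CP^{3/2}/R\le CP\,(N/R^2)^{1/3},
\]
and (\ref{boost}) follows again.

We return to $R=\xi^{-10}$, and put $\tilde G_R=G_R+\xi^2R^{-3}1_{B_R}$. Let $X^-(x)$ be the minimum of $X$ within a distance $2\xi^3e^{-T}$ of $x$. We define the {\em cost} of the band as the smallest $U\ge0$ such that
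\be\label{cost}
|\nabla G_R*f|\le e^U\,\tilde G_R*(e^{\xi X^-}|\nabla f|)
\quad\mbox{in }B_{3R},\mbox{ for all }f .
\ee
Clearly $U\le\xi\sup_{B_{5R}}|X|$.

For a fixed $\nu$, apply the estimate (\ref{cubes}) of the appendix to the set of samples which admit a flux (\ref{flux}), with $\lambda=\xi^{-4}$ and $\vartheta=\xi$. Except with probability $e^{-\lambda}$, the band is within $\xi$ of such a sample outside $\xi^{-7}$ unit cubes. We require this for $O(\xi^{-2})$ directions $\nu$, chosen so that every direction is within an angle $\xi$ of one of them. By (\ref{sup}), we also have $\xi|X|\le\Lambda$ and $X-X^-\le\xi$ in $B_{4R}$, except with probability $\exp(-c\Lambda/\xi^2)$.

When all these conditions hold, (\ref{boost}) applies about each point of $B_{3R}$, with $w=\exp(\xi X+U_0+\xi^2)$ and $w_0=\xi$. It has $\varepsilon\le C\xi^{10/3}\le\xi^2$. We conclude that
\[
{\rm Prob}\,(U>U_0+3\xi^2)\le\exp(-c\Lambda/\xi^2).
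\]
Put $\mu=\xi^{-2}\Lambda^{-1/2}$. The bound $U\le\xi\sup|X|$ and (\ref{sup}) give $\langle e^{2\mu U}\rangle\le\exp(C/\xi^2)$. The Cauchy-Schwarz inequality then yields
\be\label{moment}
\langle e^{\mu U}\rangle\le2\,e^{\mu(U_0+3\xi^2)} .
\ee

\subsection{Smoothing over many bands}

The inequalities (\ref{cost}) can be composed only if the bands are separated by gaps. We cannot simply discard the modes in the gaps, since their size is of first order in $\xi$. Instead, we place the gaps at random and average over their positions.

Fix $1\le t\le n+2$, and let $h=\max(0,\lfloor t/Mg\rfloor-1)$. Define independent fields $Z_i$ by
\[
\xi Z_i=2(\zeta_{(i-1)g}-\zeta_{ig}),\qquad1\le i\le hM .
\]
Divide them into $h$ consecutive groups of $M$. From the $j$-th group choose one index $\omega_j$, uniformly and independently, and put $\omega_0=0$. With $\xi_1=\xi M/(M-1)$, define
\[
X_j=\sum_{\omega_{j-1}<i<\omega_j}Z_i,\qquad
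\Sigma=\xi_1\sum_{j=1}^hX_j,\qquad
\Psi=\xi_1\sum_{\omega_h<i\le hM}Z_i+2(\zeta_{hMg}-\zeta_t).
\]
The average of $\Sigma+\Psi$ over $\omega$ is exactly $2(\zeta-\zeta_t)$.

To compare the exponentials, note that real numbers $d_1,\dots,d_M$, with sum zero and sum of squares $d^2$, satisfy
\be\label{elem}
\ln\Big(\frac1M\sum_ie^{d_i}\Big)\le\frac{2d^2}{\ln M}.
\ee
Indeed, for $d\ge\frac12\ln M$ the left-hand side is at most $d$. For smaller $d$ it is at most $d^2e^d/2M\le d^2/2\sqrt M$, by Taylor's formula.

At a given point the $Z_i$ have variance $g\ln2$, so that $\langle\exp(\sum Z_i^2/4g)\rangle\le2^n$. Except with probability $e^{-n}$, we therefore have $\sum Z_i^2\le C_*gn$ at all integer points of $B_{200L}$. By (\ref{G1}), the bound extends to the points in between. Applying (\ref{elem}) to each group, we find
\be\label{gaps}
{\rm E}_\omega\,e^{\Sigma+\Psi}\le L^{C_*\kappa/\ln M}\,e^{2(\zeta-\zeta_t)},
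\ee
where ${\rm E}_\omega$ denotes the average over $\omega$.

Now fix $\omega$. Each $X_j$ is a band in the unit of length $2^{(\omega_j-1)g}$. We apply subsections \ref{s41}--\ref{s43} to it, with $\xi_1$ in place of $\xi$. Its smoothing radius is $R_j=\xi_1^{-10}2^{(\omega_j-1)g}$. Let $U_j(x)$ be its cost about the point $x$. These costs are independent for different $j$. There are $e^{O(n)}$ choices of $t$, of $\omega$, and of an integer point $x\in B_{200L}$. By (\ref{moment}), except with probability $e^{-n}$, all of these choices obey
\be\label{sumU}
\sum_{j=1}^hU_j(x)\le\Big(\frac M{M-1}\Big)^2\kappa\ln L+C\xi^2\Lambda^{3/4}n=:\ln K_0 .
\ee

Put $f_0=f$ and $f_j=G_{R_j}*f_{j-1}$. Iterating (\ref{cost}) gives an integral over points $x_0,\dots,x_{h-1}$, with $|x_j-x_{j-1}|\le R_j$. The point $x_j$ lies within $3R_j$ of the integer point nearest to $x_0$, so that (\ref{sumU}) applies. Moreover $|x_{j-1}-x_0|\le2R_{j-1}$ for $j\ge2$. In the units of $X_j$ this distance is at most $2\xi_1^3e^{-T}$, by our choice of $g$. Hence $X_j^-(x_{j-1})\le X_j(x_0)$, and
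\be\label{chain}
|\nabla f_h|\le K_0\,\tilde G_{R_h}*\dots*\tilde G_{R_1}*(e^\Sigma|\nabla f|).
\ee
The kernel on the right has total mass at most $e^{C\xi^2h}$. By (\ref{G1}), $\Psi$ varies by at most $C\delta$ over its range.

We smooth once more, with $G=G_{2^{t-1}}$, in order to remove $\Psi$. This field is a combination, with bounded coefficients, of two differences $\zeta_s-\zeta_t$ with $t-s\le3Mg$. Hence $|\Psi|\le C\delta\sqrt\Lambda$, and
\be\label{top}
|\nabla G*f_h|\le e^{C\delta\sqrt\Lambda}\,G*(e^\Psi|\nabla f_h|).
\ee

When $\kappa n$ stays bounded as $\cP\to0$, we have $\delta^2\Lambda=O(1)$, and (\ref{top}) can be improved. Put $t'=t-\lceil\log_2\Lambda\rceil$. The modes of $\Psi$ with $|k|\le2^{-t'}$ contribute $O(\delta\sqrt{\ln\Lambda})=o(1)$. The others form at most two bands in the unit of length $2^{t'}$, with coefficients $O(\xi)$. In this unit $G$ has a radius between $\Lambda/2$ and $\Lambda$.

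With probability at least $1/2$, such a band is bounded by $C\Lambda$ on a given ball of radius $2\Lambda$. Apply (\ref{cubes}) with $\lambda=Cn$ and $\vartheta=1/(\xi\ln\Lambda)$. It shows that $\Psi=o(1)$ in the ball, outside $O(\ln^2\Lambda)$ unit cubes. Except with probability $e^{-n}$, this holds simultaneously for all $t$, all $\omega$ and all such balls centered at lattice points in $B_{200L}$. Since $\Psi$ is bounded, (\ref{boost}) applies in every direction, with $a=0$, $w=e^{\Psi+o(1)}$ and $\varepsilon=o(1)$. We may thus replace $e^{C\delta\sqrt\Lambda}G$ in (\ref{top}) by a kernel of the same range and of mass $1+o(1)$.

We now collect these results. The probability kernel
\[
\Gamma_t={\rm E}_\omega\,G*G_{R_h}*\dots*G_{R_1}
\]
is supported in $B_{2^t}$. For $t\le0$ we let $\Gamma_t$ be the identity. Combining (\ref{gaps}), (\ref{chain}) and (\ref{top}), we find that with probability at least $1-Ce^{-n}$,
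\be\label{smooth}
\int_D|\nabla\Gamma_t*f|\le K\int_{D+B_{2^t}}e^{2(\zeta-\zeta_t)}|\nabla f|
\ee
for all $f$, all $t\le n+2$ and all Borel sets $D\subset B_{100L}$. The constant is
\be\label{K}
K=K_1L^{(1+C_*/\ln M)\kappa},
\ee
where $K_1=e^{C\delta\sqrt\Lambda}$ in general, and $K_1=1+o(1)$ when $\kappa n$ is bounded.

\section{Area and volume on large scales}\label{s5}

It remains to bound $I$ from below, given (\ref{G1}), (\ref{G2}) and (\ref{smooth}). Let $f$ be the characteristic function of a region $\Omega\subset B_L$. We write $f_Q$ for its Euclidean average over $Q$, $bQ$ for the concentric cube which is $b$ times larger, and $A(D)$ for the area of $\p\Omega$ in $D$.

\subsection{The power law}

Let $Q$ be a dyadic cube of side $2^t\le4L$ in $[-4L,4L)^3$, and let $s\le t$. The convolutions commute, so that
\[
\Gamma_j-\Gamma_{j+1}=(1-\Gamma_{j+1})\Gamma_j-(1-\Gamma_j)\Gamma_{j+1}.
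\]
Since $\Gamma_j$ has range $2^j$, this gives
\[
\int_{3Q}|f-\Gamma_s*f|\le C\sum_{0\le j\le s}2^j\int_{5Q}|\nabla\Gamma_j*f| .
\]
By (\ref{G1}), $e^{-2\zeta_j}\le Ce^{C\delta^2}2^{(t-j)/2}e^{-2\zeta_Q}$ in $7Q$. Using (\ref{smooth}) and summing the geometric series, we obtain
\be\label{P1}
\frac1{|Q|}\int_{3Q}|f-\Gamma_s*f|\le K'\,2^{-(t-s)/2}\frac{A(7Q)}{\ell(Q)^2},
\qquad K'=Ce^{C\delta^2}K .
\ee
Take $s=t$, and apply the Euclidean Poincar\'e inequality and (\ref{smooth}) to $\Gamma_t*f$. After an increase of $C$, the result is
\be\label{P2}
\frac1{|Q|}\int_Q|f-f_Q|\le K'\,\frac{A(7Q)}{\ell(Q)^2}.
\ee

We now use a covering argument of the type introduced by Gustin \cite{gustin}. The maximal dyadic cubes with $f_Q\ge1/16$ cover $\Omega$ up to a null set. They have side at most $4L$, and $f_Q<1/2$. For each of them (\ref{P2}) gives $\ell(Q)^2\le16K'A(7Q)$. By Vitali's lemma there is a subfamily for which the cubes $7Q$ are disjoint, while the cubes $35Q$ still cover. With (\ref{G2}) it follows that
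\[
V(\Omega)\le Ce^{C\delta^2}\sum\ell(Q)^3\le Ce^{C\delta^2}(K'A)^{3/2},
\]
and therefore
\be\label{lower}
I(B_L)\ge c\,e^{-C\delta^2}K^{-1}.
\ee

Here $e^{C\delta^2}=L^{O(\cP)}$, and $\cP=o(\kappa)$. At fixed $\cP$, both $\delta$ and $\ln K_1$ grow only as $\sqrt n$. Given $\epsilon$, we choose first $M$ large and then $\cP$ small. The probability that $I(B_L)<L^{-(1+\epsilon)\kappa}$ is then summable in $n$, by (\ref{lower}). The probability that $I(B_L)>L^{-(1-\epsilon)\kappa}$ is summable by (\ref{upper}) and Markov's inequality. The Borel-Cantelli lemma and (\ref{balls}) now give (\ref{main1}).

\subsection{The crossover}

Let $\cP\to0$ with $\kappa\ln L\to\tau>0$. Then $n\to\infty$, $\delta\to0$, and $K\ge1$ stays bounded. Constants may now depend on $\tau$. We will show that the factor $c$ in (\ref{lower}) can be replaced by $1-o(1)$.

Adding a constant to all $\zeta_t$, we may assume that $V(\Omega)=1$. We may also assume that $A\le(36\pi)^{1/3}$, since otherwise there is nothing to prove. By (\ref{G1}), halving a cube multiplies $\ell$ by $\frac12+o(1)$. By (\ref{G2}), the eight cubes of side $4L$ which form $[-4L,4L)^3$ have $\ell\ge1/3$.

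Fix a small $\sigma>0$, and partition these eight cubes into the family $\cQ$ of maximal dyadic cubes with $\ell(Q)\le\sigma$. Its members have $\ell(Q)\ge\sigma/3$. If $7Q$ meets $7Q'$, then (\ref{G1}) shows that the two sides differ by at most a factor two, and that $|\zeta_Q-\zeta_{Q'}|\le C\delta$. The cubes $7Q$ therefore have bounded overlap. Choose a partition of unity $\chi_Q$ supported in $3Q$, with $|\nabla\chi_Q|\le C2^{-t}$, where $2^t$ is the side of $Q$. For a fixed integer $m\ge1$, define
\[
w=\sum_{Q\in\cQ}\chi_Qe^{2\zeta_Q},\qquad
F_Q=\Gamma_{t-m}*f,\qquad
\Phi=\sum_{Q\in\cQ}\chi_Qe^{2\zeta_Q}F_Q .
\]
We will apply the Euclidean Sobolev inequality
\be\label{sob}
(36\pi)^{1/3}\|\Phi\|_{3/2}\le\int|\nabla\Phi| .
\ee

Consider first its left-hand side. Write $f-f_Q$ as the sum of the differences between successive dyadic averages. Then (\ref{G2}) and (\ref{P2}) give
\[
\int_Qe^{3\zeta}|f-f_Q|\le C\sum_{Q'\subset Q}\ell(Q')A(7Q')\le C\sigma A(7Q),
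\]
where the sum is over all dyadic subcubes. Summing over $\cQ$, we find $\sum V(Q)f_Q=1+O(\sigma)$. By (\ref{G2}), this means that
\[
\int fw^{3/2}=1+O(\sigma)+o(1).
\]
Since $|F_Q-f|\le1$, the estimate (\ref{P1}) gives $\int|\Phi-wf|^{3/2}\le C\sigma$. Hence
\be\label{lhs}
\|\Phi\|_{3/2}\ge1-C\sigma^{2/3}-o(1).
\ee

For the right-hand side of (\ref{sob}) we use
\[
\nabla\Phi=\sum_Q\chi_Qe^{2\zeta_Q}\nabla F_Q
+\sum_Qe^{2\zeta_Q}(F_Q-f)\nabla\chi_Q+f\nabla w .
\]
Apply (\ref{smooth}) to the sets $\{\chi_Q>s\}$ and integrate over $s$. This shows that the first term contributes at most $(1+C2^{-m}+o(1))KA$. By (\ref{P1}), the second contributes at most $C2^{-m/2}A$. The third contributes $o(1)$, because $|\nabla w|\le C(\delta/\sigma)w^{3/2}$. Inserting these bounds and (\ref{lhs}) in (\ref{sob}) gives
\[
K\,I(B_L)\ge1-C\sigma^{2/3}-C2^{-m/2}-o(1).
\]

After the limit $\cP\to0$ we let $\sigma\to0$ and $m\to\infty$, and finally $M\to\infty$. By (\ref{K}), the probability that $I(B_L)<e^{-\tau}-\epsilon$ tends to zero for each $\epsilon>0$. On the other hand, (\ref{upper}) and $I\le1$ give $\limsup\langle I(B_L)\rangle\le e^{-\tau}$. Together these facts imply convergence in probability, which proves (\ref{main2}) for $\tau>0$. The case $\tau=0$ follows from the monotonicity of $I$.

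\subsection{Interpretation}

Our result agrees with the linear spectrum found in \cite{boersma}. Each octave of wavelengths deforms the geometry by the same small amount, when it is viewed at its own scale. However, each octave also lowers the area of a well chosen surface, and these reductions multiply. A constant spectrum of curvature therefore does not keep the geometry close to FLRW. If a map from $D_r$ into flat space changes all lengths by factors between $1/b$ and $b$, then $I(D_r)\ge b^{-4}$. By (\ref{main1}), no choice of spatial gauge can prevent $b$ from growing as a power of $r$.

The logarithm in $\kappa$ is due to modes whose wave vector is almost normal to the surface. The surface can follow these modes with very little bending. Second order perturbation theory would give (\ref{v}) with $\theta=0$, which diverges. The response saturates when the displacement reaches one wavelength, at an angle of order $\sqrt\cP$. A similar breakdown of linear response is familiar from Larkin's theory of pinning \cite{larkin}.

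The crossover takes place before the variance of $\zeta$ becomes large. At $\ln r=\tau/\kappa$ this variance is of order $\tau/\ln(1/\cP)$, which tends to zero. For $\cP=2.1\times10^{-9}$ one has $\kappa\approx4\times10^{-8}$, while the anomalous volume dimension of \cite{cim1} is about $10^{-8}$. The first figure is only indicative, since we have no numerical bound on the subleading terms.

\section{Conclusions}\label{s6}

We have given a coordinate independent and nonperturbative test of the flatness of the constant-inflaton hypersurfaces, and evaluated it for small $\cP$. The Euclidean relation between area and volume holds asymptotically if and only if the number of e-folds is small compared to $1/(\cP\ln(1/\cP))$. It is lost according to (\ref{main2}), and on still larger scales it is violated by a power of the radius. This happens for arbitrarily small $\cP$, far below the threshold $\cP=1/6$ for eternal inflation \cite{creminelli}.

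The derivation applies to the model (\ref{metric}), (\ref{spec}). We have not included tensor modes or a spectral tilt, and our short distance cutoff is comoving, whereas \cite{cim1} uses a cutoff at a fixed physical length. We have also not shown that $\ln I(D_r)/\ln r$ converges at fixed $\cP$, only that its upper and lower limits are both asymptotic to $-\kappa$. Other observables, such as distances, need not have the same crossover scale.

\section{Appendix}

We derive here the three Gaussian estimates used in the text. The methods are standard.

Let $F$ be a smooth random function of at most five variables, which is linear ($d=1$) or quadratic ($d=2$) in a Gaussian field. Suppose that $F$ and $\nabla F/k_0$ have root mean square at most $s$ at every point. Then
\be\label{sup}
{\rm Prob}\Big(\sup_{B_R}|F|>Cs\lambda^{d/2}\Big)\le e^{-\lambda}
\qquad\mbox{for }\lambda\ge\ln(2+k_0R).
\ee
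Indeed, by hypercontractivity \cite{janson}, the $p$-th moments of $F$ and $\nabla F/k_0$ are at most $(Cp^{d/2}s)^p$. On a cube of side $1/k_0$ and for $p\ge6$, the Sobolev embedding bounds $\sup|F|^p$ by $C^p$ times the average of $|F|^p+|\nabla F/k_0|^p$. We sum over the cubes which meet $B_R$, and apply Markov's inequality with $p=6+\lambda$. This gives (\ref{sup}). The bounds (\ref{G1}) are the case $\lambda=Cn$.

Next, let $X$ be a band, and let $\cal A$ be a set of samples with probability at least $1/2$. Borell's inequality \cite{borell} states that, with probability at least $1-e^{-\lambda}$, one can write $X=X^0+\psi$, where $X^0\in{\cal A}$ and $\psi$ has squared Cameron-Martin norm at most $2\lambda$. For a band this squared norm is a fixed multiple of $\int|k|^3|\hat\psi|^2{\rm d}^3k$. Split $\psi$ into parts $\psi_j$ with $e^j\le|k|<e^{j+1}$. The Sobolev embedding at the scale $e^{-j}$ gives, for the sum over all unit cubes,
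\[
\sum_Q\sup_Q|\psi|^2\le C(1+T)\sum_je^{3j}\int\psi_j^2\le C(1+T)\lambda .
\]
For any $\vartheta>0$ it follows that
\be\label{cubes}
|X-X^0|\le\vartheta\quad\mbox{outside at most }C(1+T)\lambda/\vartheta^2\mbox{ unit cubes.}
\ee

Finally we prove (\ref{G2}). For cubes of side at most one it follows from (\ref{G1}). For a cube of side $2^t>1$ it suffices, again by (\ref{G1}), to bound the average $m_Q$ of $e^{3(\zeta-\zeta_t)}$ over $Q$. Within $Q$, the covariance of $\zeta-\zeta_t$ is at most $\cP\ln(C2^t/|x-x'|)$. The average of $\zeta-\zeta_t$ over $Q$ thus has variance at most $C\cP$. There are $e^{O(n)}$ cubes, so Jensen's inequality gives $\ln m_Q\ge-C\delta$ for all of them, with the required probability. The same argument applies to $B_{L/2}$.

For the upper bound we use the integer moments, as in the theory of multiplicative chaos \cite{kahane}. Rescaling $Q$ to the unit cube, we have for $9\cP p\le1$
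\[
\langle m_Q^p\rangle\le e^{C\cP pn}\int\prod_{i<j}\Big(\frac C{|x_i-x_j|}\Big)^{9\cP}
{\rm d}^3x_1\cdots{\rm d}^3x_p\le e^{C\cP p(n+p)} .
\]
The last step follows by integrating over one point at a time with H\"older's inequality. Markov's inequality then gives $\ln m_Q\le C(\cP n+\cP p+n/p)$ for all cubes, with the required probability. If $p$ is the integer part of $\min(\sqrt{n/\cP},1/9\cP)$, this bound is at most $C(\delta+\delta^2)$.

\end{document}
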